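\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Thin obstacle-type problems for the bi-Laplacian]{Thin obstacle-type problems for the bi-Laplacian: all weights and all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-phase thin obstacle-type problem for the weighted bi-Laplacian $\Delta_b^2$, for every $b\in(-1,1)$ and every growth exponent $p\ge1$. Weak solutions are regular, and non-trivial ones vanish to finite order. For $p\ge2$, blow-ups are unique, and the whole free boundary is stratified and has locally finite $(n-1)$-dimensional measure. For $p<2$, blow-ups are unique and homogeneous unless the vanishing order takes one critical value. An example shows that both properties can fail at that value.
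\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the local behavior of weak solutions to
\begin{equation}\label{pb}
\left\{\begin{aligned}
\Delta_b^2u&=0&&\text{in }B_1^+,\\
\partial_y^bu&=0&&\text{on }B_1',\\
\partial_y^b\Delta_bu&=f(\cdot,u)&&\text{on }B_1'.
\end{aligned}\right.
\end{equation}
Points are written $X=(x,y)\in\RR^n\times\RR$ with $n\ge2$. We let $B_r^+=B_r\cap\{y>0\}$, and call $B_r'$ and $S_r^+$ the flat and curved parts of its boundary. The operators are $\Delta_b=\Delta+\frac by\partial_y$ and $\partial_y^b=y^b\partial_y$, where $b\in(-1,1)$. The model nonlinearity is
\begin{equation}\label{model}
f(x,\zeta)=\lambda_-(\zeta^-)^{p-1}-\lambda_+(\zeta^+)^{p-1},\qquad\lambda_\pm>0,\quad p\ge1 .
\end{equation}
Throughout we write
\[
s=\tfrac{3-b}{2}\in(1,2),\qquad v=\Delta_bu,\qquad\varphi=u(\cdot,0).
\]
The free boundary $F(u)$ is the union of the boundaries of $\{\varphi>0\}$ and $\{\varphi<0\}$ in $B_1'$.

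\subsection{Motivation and previous works}
By the extension theorems of \cite{CS,Y}, problem \eqref{pb} is a local form of $(-\Delta)^s\varphi=cf(\cdot,\varphi)$. It was studied for $b=0$ in \cite{DH}, and for general $b$ by Danielli and Gravina \cite{DG}, whose work is our starting point. They prove regularity for $p$ below an exponent $p^\#(n,b)$. For $b\le0$, $2\le p<p^\#$ and Lipschitz $f$, they show that the Almgren frequency
\[
N_0^{X_0}(r)=\frac{r\int_{B_r^+(X_0)}y^b(|\nabla u|^2+|\nabla v|^2)}{\int_{S_r^+(X_0)}y^b(u^2+v^2)}
\]
has a limit $\mu\in\NN_0\cup\{\infty\}$, and that blow-ups are unique if $\mu<\infty$. They then stratify the singular points with $1\le\mu<\infty$, provided $n\le3$ or $\mu<4/(n-3)$. The case $b>0$, the possibility $\mu=\infty$, and the free boundary points with $\mu=0$ are left open there.

More is known for linear equations. Felli and Ferrero classified blow-ups for $f=0$ \cite{FF1}, and for $b=0$ and $f=h(x)u$ with $h\in C^1$ \cite{FF2}. Garc\'ia-Ferrero and R\"uland \cite{GR} proved strong unique continuation for higher order fractional Schr\"odinger equations with Hardy-type potentials. Prasad \cite{P} recently obtained a fractional counterpart of the Jerison--Kenig theorem \cite{JK}. The measure of the nodal set of $s$-harmonic functions, $s<1$, was estimated in \cite{STT}.

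For sublinear equations with $s<1$, unique continuation is known when the sign is opposite to that in \eqref{model}; see \cite{R,T}. With the sign in \eqref{model}, the second-order problem was treated for $p=1$ in \cite{ALP} and for $p\ge2$ in \cite{DO}, where the range $1<p<2$ is mentioned as open.

\subsection{Statement of the main results}
We take $f$ to be a Carath\'eodory function and use the following assumptions.
\begin{itemize}
\item[(H.1)] $|f(x,\zeta)|\le C(1+|\zeta|^{p-1})$, and either $(n-2s)p\le2n$ or $f$ is given by \eqref{model}.
\item[(H.2)] (H.1) holds, $p\ge2$, and $|f(x,\zeta)|\le C|\zeta|^{p-1}$.
\item[(H.3)] $1\le p<2$, $|f(x,\zeta)|\le C|\zeta|^{p-1}$, and $\zeta f(x,\zeta)\le-c|\zeta|^p$ with $c>0$.
\end{itemize}
The model \eqref{model} satisfies (H.2) or (H.3) for every $p\ge1$. Every $p<p^\#$ satisfies $(n-2s)p\le2n$. From now on $\theta$ denotes an arbitrary non-integer in $(2,2s)$, and $C^\theta=C^{\lfloor\theta\rfloor,\theta-\lfloor\theta\rfloor}$.

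\begin{thm}\label{T-reg}
Under \textup{(H.1)}, every weak solution to \eqref{pb} satisfies $u\in C^\theta(\overline{B_r^+})$ and $v\in C^{\theta-2}(\overline{B_r^+})\cap H^1(B_r^+;y^b)$ for all $r<1$. If $(n-2s)p>2n$, there is $\lambda>0$ such that \eqref{pb} with $f=\lambda|\zeta|^{p-2}\zeta$ has a weak solution that is unbounded near $0$.
\end{thm}

Below, \emph{even} always means even in $y$. Let $\mathcal P_\mu$ be the space of even, $\Delta_b$-harmonic, homogeneous polynomials of degree $\mu$.

\begin{thm}\label{T-bu}
Assume \textup{(H.2)}, and let $u\not\equiv0$ be a weak solution to \eqref{pb}. For every $X_0\in B_1'$, the limit $\mu=N_0^{X_0}(0^+)$ exists and is a finite integer. There are $\tilde u,\tilde v\in\mathcal P_\mu$, not both zero, such that, as $r\to0^+$ and for every $R>0$,
\[
\frac{u(X_0+rX)}{r^\mu}\to\tilde u\ \text{ in }C^\theta(B_R^+),\qquad
\frac{v(X_0+rX)}{r^\mu}\to\tilde v\ \text{ in }C^{\theta-2}(B_R^+)\cap H^1(B_R^+;y^b).
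\]
\end{thm}

This extends \cite[Theorem 1.3]{DG} to all $b$ and to non-differentiable $f$, and it excludes $\mu=\infty$. For the model it holds for all $p\ge2$. (For $b=0$ and Lipschitz $f$, \cite{DG} also gives $C^{1,\alpha}$ convergence of $v$.)

For $p<2$ the equation has its own scaling exponent. We set
\[
\kappa=\frac{2s}{2-p},\qquad\|u\|_r^2=\int_{B_1^+}y^bu(X_0+rX)^2\,dX,\qquad\gamma(X_0)=\sup\{\tau:\|u\|_r=O(r^\tau)\}.
\]

\begin{thm}\label{T-sub}
Assume \textup{(H.3)}, and let $u\not\equiv0$ be a weak solution to \eqref{pb}. Then $\gamma=\gamma(X_0)$ is finite for every $X_0\in B_1'$. If $\gamma\ne\kappa$, then $r^{-\gamma}u(X_0+rX)$ converges in $L^2(B_1^+;y^b)$ to a $\gamma$-homogeneous function $P\ne0$. Moreover:
\begin{itemize}
\item[$(i)$] If $\gamma<\kappa$, then $\gamma\in\NN_0$, $P$ is an even polynomial, and the convergence holds in $C^\theta$.
\item[$(ii)$] If $\gamma>\kappa$, then $\gamma\in\NN\cup(2s+\NN_0)$ and $P=y^{2s}\Pi_1+y^2\Pi_2$ with even polynomials $\Pi_1,\Pi_2$.
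\end{itemize}
Finally, if $p>1$ and $\varphi$ vanishes to infinite order at one point, then $\varphi\equiv0$ in $B_1'$.
\end{thm}

Thus for $1<p<2$ the thin space contains no dead cores, in contrast with the equation $\Delta u=|u|^{p-2}u$. The next result shows that the condition $\gamma\ne\kappa$ cannot be dropped. In particular, Theorem \ref{T-bu} does not extend to any range $p>p_0$ with $p_0<2$.

\begin{thm}\label{T-ex}
Let $b\in(-1,1)$ and $n>2s$. There are exponents $p<2$, arbitrarily close to $2$, for which \eqref{pb}--\eqref{model} with $\lambda_\pm=1$ has a solution $u$ with
\[
u(\Lambda X)=\Lambda^\kappa u(X),\qquad\varphi(x)=|x|^\kappa W(\log|x|).
\]
Here $\Lambda>1$ and $W$ is positive, periodic and non-constant. The blow-ups of $u$ at $0\in F(u)$ are neither homogeneous nor unique.
\end{thm}

Our last theorem describes the entire free boundary. If $\varphi\equiv0$, as for $u=y^2$, then $F(u)$ is empty.

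\begin{thm}\label{T-fb}
Assume \textup{(H.2)}, and let $u$ be a weak solution to \eqref{pb} with $\varphi\not\equiv0$. Then $F(u)=\{\varphi=0\}$, and the following hold.
\begin{itemize}
\item[$(i)$] For every compact $\mathcal C\subset B_1'$ there is $C$ such that $F(u)\cap\mathcal C$ can be covered by $C\delta^{1-n}$ balls of radius $\delta$, for all $\delta\in(0,1)$. In particular, $\mathcal H^{n-1}(F(u)\cap\mathcal C)<\infty$.
\item[$(ii)$] At every $x_0\in F(u)$ we have $\varphi(x_0+z)=Q(z)+O(|z|^{k+1})$, where $Q\ne0$ is a homogeneous polynomial of degree $k\ge1$. Let $d=\dim\{\xi:\partial_\xi Q=0\}\le n-1$. Near $x_0$, the zeros of order $k$ lie on a $d$-dimensional manifold of class $C^{1+\theta}$.
\end{itemize}
\end{thm}

\subsection{Outline of the paper}
We use potential representations in place of monotonicity formulas. They are set up in Section \ref{S2}. Section \ref{S3} proves Theorem \ref{T-reg}; its main step is a fractional version of Tomi's maximum principle argument for $\Delta^2$ \cite{To}. Sections \ref{S4}, \ref{S5} and \ref{S6} prove Theorems \ref{T-bu}, \ref{T-sub} and \ref{T-ex}, respectively. Section \ref{S7} proves Theorem \ref{T-fb}, following the covering strategy of Naber and Valtorta \cite{NV} for $(i)$ and the Whitney extension argument of \cite{GP} for $(ii)$.

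\section{Preliminary results}\label{S2}
All statements are local, so we usually take $X_0=0$. We identify $z\in\RR^n$ with $(z,0)$ and write $\chi_\rho$ for the indicator of $B_\rho'$.

\subsection{Weak solutions}
\begin{definition}
Let $g\in L^1_{\rm loc}(B_R')$ and $u,v\in L^1_{\rm loc}(B_R^+\cup B_R';y^b)$. We say that $u$ is a \emph{solution with flux $g$} if, for all even $\phi\in C_c^\infty(B_R)$,
\begin{equation}\label{weak}
\int_{B_R^+}y^bu\,\Delta_b\phi=\int_{B_R^+}y^bv\,\phi,\qquad\int_{B_R^+}y^bv\,\Delta_b\phi=\int_{B_R'}g\,\phi .
\end{equation}
A \emph{weak solution} to \eqref{pb} is a solution with flux $g=f(\cdot,\varphi)$ such that $u\in H^1(B_1^+;y^b)$, $v\in L^2(B_1^+;y^b)$ and $\varphi\in L^p(B_1')$.
\end{definition}
This includes the solutions considered in \cite{DG}. When $p=1$, we allow $g$ to take arbitrary bounded values on $\{\varphi=0\}$. Solutions are real analytic in $\{y>0\}$, so a solution that vanishes on an open subset of $B_R^+$ vanishes identically.

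\begin{lem}\label{cacc}
Let $0<d\le r$. Let $u$ be a solution with bounded flux in $B_{r+d}^+$, with $u,v\in H^1(B^+_{r+d};y^b)$ and $g\varphi\le0$. Then
\[
\int_{B_r^+}y^b\big(v^2+d^{-2}|\nabla u|^2\big)+\int_{B_r'}|g\varphi|\le Cd^{-4}\int_{B_{r+d}^+}y^bu^2 .
\]
\end{lem}
\begin{proof}
After an integration by parts, \eqref{weak} holds for compactly supported $H^1$ test functions. Let $\eta$ be a radial cut-off between $B_r$ and $B_{r+d}$. Testing the two identities with $\eta^4v$ and $\eta^4u$ gives
\begin{align*}
\int y^b\eta^4v^2+\int\eta^4|g\varphi|&=-\int y^bv\,(2\nabla\eta^4\cdot\nabla u+u\Delta_b\eta^4)\\
&\le\frac12\int y^b\eta^4v^2+\frac C{d^2}\int y^b\eta^2|\nabla u|^2+\frac C{d^4}\int y^bu^2 .
\end{align*}
Testing the first identity with $\eta^2u$ gives $\int y^b\eta^2|\nabla u|^2\le\e d^2\int y^b\eta^4v^2+C_\e d^{-2}\int y^bu^2$. We combine the two inequalities with $\e$ small.
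\end{proof}

We use the following facts from \cite[Theorems 1.1 and 1.2]{STV}. Even $H^1(|y|^b)$ solutions of $\Delta_b\Psi=\psi$, with $\psi$ smooth and even, are smooth. If $\psi=0$, their $C^1$ norm is locally controlled by their $L^2(|y|^b)$ norm. We also use the operator
\[
I_ch(y)=\int_0^yt^{-c}\int_0^t\tau^ch(\tau)\,d\tau\,dt,\qquad I_cy^m=\frac{y^{m+2}}{(m+2)(m+1+c)}\quad(m\ge0,\ m+1+c>0),
\]
which is a right inverse of $\partial_y^2+\frac cy\partial_y$.

\begin{lem}\label{zero}
The even extension of a solution $w$ with flux $0$ in $B_R^+$ is real analytic in $B_R$. Moreover, $\|w\|_{C^k(B_{R/2})}\le C_{k,R}\|w\|_{L^2(B_R^+;y^b)}$.
\end{lem}
\begin{proof}
Let $w'=\Delta_bw$ and $r<R$, and let $\eta$ be a radial cut-off equal to $1$ near $\overline{B_r}$. For even $\psi\in C_c^\infty(B_r)$, solve $\Delta_b\Psi=\psi$ in $H^1_0(B_R;|y|^b)$. Testing with $\eta\Psi$ gives
\[
\int y^bw'\psi=-\int y^bw'(2\nabla\eta\cdot\nabla\Psi+\Psi\Delta_b\eta).
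\]
Since $\Delta_b\Psi=0$ near the support of $\nabla\eta$, the right-hand side is bounded by $C\|\Psi\|_{H^1}\le C\|\psi\|_{H^{-1}}$. Hence $w'\in H^1(B_r;|y|^b)$, and $w'$ is smooth. The same argument applies to $w$ minus a smooth solution of $\Delta_b\Psi=\eta w'$. So $w$ is smooth. By Lemma \ref{cacc}, solutions with flux $0$ form a closed subspace of $L^2(B_R^+;y^b)$, and the $C^k$ estimate follows from the closed graph theorem.

Next apply Lemma \ref{cacc} to successive $x$-derivatives, $|\alpha|$ times, with $d\sim1/|\alpha|$. Near any point of $B_R'$ this gives $|D_x^\alpha w|+|D_x^\alpha w'|\le C^{|\alpha|+1}|\alpha|!$. We have
\[
w'=w'(\cdot,0)-I_b\Delta_xw',\qquad w=w(\cdot,0)+I_b(w'-\Delta_xw),\qquad I_b^k1\le\frac{C^ky^{2k}}{(2k)!}.
\]
Iterating these identities expands $w$ in a convergent series in $y^2$ with analytic coefficients.
\end{proof}

\subsection{Potentials and expansions}
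If $n\le2s$, we regard $u$ as a function of two more horizontal variables on which it does not depend. The estimates obtained in this way restrict to the original space. \emph{We therefore assume $n>2s$ from now on.}

We have $\Delta_b|X|^{2s-n}=-2(n-2s)|X|^{1-b-n}$, and $|X|^{1-b-n}$ is a positive multiple of the fundamental solution of $-\Delta_b$ \cite{CS}. So, for a suitable $c_0>0$,
\[
\K g(X)=c_0\int_{\RR^n}|X-z|^{2s-n}g(z)\,dz
\]
is a solution with flux $g$. Its trace is a positive multiple of the Riesz potential $(-\Delta)^{-s}g$. By Lemma \ref{zero}, any solution with flux $g\in L^1(B_\rho')$ has the form
\begin{equation}\label{rep}
u=\K(\chi_\rho g)+w_\rho\quad\text{in }B_\rho^+,\qquad w_\rho\text{ even and analytic},\quad\Delta_b^2w_\rho=0 .
\end{equation}

\begin{lem}\label{int}
If $u$ is a solution with flux $g$ in $B_2^+$, then
\[
\|u\|_{C^\theta(B_1^+)}+\|v\|_{C^{\theta-2}(B_1^+)}+\|v\|_{H^1(B_1^+;y^b)}\le C\big(\|u\|_{L^2(B_2^+;y^b)}+\|g\|_{L^\infty(B_2')}\big).
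\]
\end{lem}
\begin{proof}
Let $U=\K(\chi_2g)$. Differentiating the kernel gives, in $B_2^+$,
\[
|D^jU|\le C\|g\|_\infty(1+y^{\theta-j}),\qquad|D^j\Delta_bU|\le C\|g\|_\infty(1+y^{\theta-2-j}).
\]
These bounds imply the H\"older estimates. They imply the $H^1$ estimate if we take $\theta>s+1$. Lemma \ref{zero} handles $w_2$.
\end{proof}

For $\ell>0$ and $|X|<|z|$, the generating function of the Gegenbauer polynomials gives
\begin{equation}\label{geg}
|X-z|^{-\ell}=\sum_{k\ge0}G_{\ell,k}(X,z),\qquad G_{\ell,k}(X,z)=C_k^{(\ell/2)}\Big(\frac{X\cdot z}{|X||z|}\Big)\frac{|X|^k}{|z|^{\ell+k}} .
\end{equation}
Here $|C_k^{(\ell/2)}|\le C(k+1)^{\ell-1}$ on $[-1,1]$ \cite[18.14.4]{DLMF}. Each $G_{\ell,k}$ is an even homogeneous polynomial of degree $k$ in $X$. It is annihilated by $\Delta_b^2$ when $\ell=n-2s$.

\begin{lem}\label{exp}
Let $\tau>0$ be a non-integer, and let $u$ be a solution in $B_\rho^+$ whose flux satisfies $|g(z)|\le L|z|^{\tau-2s}$. Then there is an even polynomial $\Pi$ of degree less than $\tau$ such that $\Delta_b^2\Pi=0$ and $|u-\Pi|\le C|X|^\tau$ in $B_{\rho/2}^+$. The constant $C$ and the coefficients of $\Pi$ are bounded in terms of $n,b,L,\tau,\rho$ and $\|u\|_{L^2(B^+_\rho;y^b)}$.
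\end{lem}
\begin{proof}
Let $N=\lfloor\tau\rfloor$. Let $\Pi$ be the sum of $c_0\sum_{k\le N}\int_{B_\rho'}G_{n-2s,k}(X,z)g(z)\,dz$ and the Taylor polynomial of $w_\rho$ of degree $N$. The error due to the potential is at most a multiple of
\[
\int_{|z|<2|X|}\Big(|X-z|^{2s-n}+\sum_{k\le N}\frac{|X|^k}{|z|^{n-2s+k}}\Big)|z|^{\tau-2s}dz+|X|^{N+1}\int_{|z|>2|X|}|z|^{\tau-n-N-1}dz ,
\]
which is $O(|X|^\tau)$.
\end{proof}

\begin{lem}\label{low}
Let $u$ be a bounded solution with $|g|\le C|\varphi|^q$, where $0\le q\le1$. Suppose that $u$ is not $O(|X|^\tau)$ for some finite $\tau<2s/(1-q)$, the bound being $+\infty$ if $q=1$. Then there is an even homogeneous polynomial $P\ne0$, of degree $k\le\tau$, such that $r^{-k}u(rX)\to P$ in $C^\theta(B_1^+)$.
\end{lem}
\begin{proof}
Let $k$ be the supremum of the exponents $t\ge0$ with $u=O(|X|^t)$. Since $qk+2s>k$, Lemma \ref{exp} applies with an exponent larger than $k$. By the definition of $k$, the resulting polynomial is non-zero and its lowest homogeneous part $P$ has degree $k$. The functions $r^{-k}u(rX)-P$ and their fluxes $r^{2s-k}g(rx)$ tend to $0$ locally uniformly. Now apply Lemma \ref{int}.
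\end{proof}

\section{Regularity of solutions}\label{S3}
\begin{proof}[Proof of Theorem \ref{T-reg}]
It suffices to show that $\varphi\in L^q_{\rm loc}$ for all $q<\infty$. Indeed, \eqref{rep} then shows that $\varphi$, and hence $g$, is locally bounded, and Lemma \ref{int} applies.

\textbf{Step 1:} We show that $\varphi\in H^s_{\rm loc}$, in the original dimension. Let $U=\eta u$ with $\eta$ an even cut-off, so that $H=\Delta_bU\in L^2(\RR^{n+1}_+;y^b)$. Let $\phi$ be the decaying solution of $\phi''+\frac bt\phi'=\phi$ with $\phi(0)=1$. It satisfies $t^b\phi'(t)\to-c<0$ as $t\to0$ \cite{CS}. Take the Fourier transform in $x$ and use the Neumann condition to get
\[
c|\xi|^{1-b}\hat U(\xi,0)=-\int_0^\infty y^b\hat H(\xi,y)\phi(|\xi|y)\,dy .
\]
By the Cauchy--Schwarz inequality, $|\xi|^s|\hat U(\xi,0)|\le C\|\hat H(\xi,\cdot)\|_{L^2(y^b)}$, which proves the claim. If the original dimension satisfies $n\le2s$, the Sobolev embedding now finishes the proof.

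\textbf{Step 2:} Suppose $p\le p_*=2n/(n-2s)$. We argue as in \cite{BK}. Since $\varphi\in L^{p_*}_{\rm loc}$, we can write $g=V\varphi+g_0$ with $V\in L^{n/2s}_{\rm loc}$ and $g_0$ bounded. Assume that $\varphi\in L^q_{\rm loc}$ with $q\ge p_*$, and let $q<q'<\infty$ satisfy $1/q'>1/q-1/n$. For $\eta\in C_c^\infty(B_\rho')$, formula \eqref{rep} gives
\[
\eta\varphi=\K(\chi_\rho V\eta\varphi)+[\eta,\K](\chi_\rho V\varphi)+\text{a bounded function}\qquad\text{on }B_\rho'.
\]
The commutator has kernel $O(|x-z|^{2s+1-n})$, so the second term lies in $L^{q'}(B_\rho')$ by Young's inequality. By the Hardy--Littlewood--Sobolev inequality, $\psi\mapsto\K(\chi_\rho V\psi)$ is a contraction on both $L^q(B_\rho')$ and $L^{q'}(B_\rho')$ when $\rho$ is small. Hence $\eta\varphi\in L^{q'}$. Finitely many such steps reach any finite exponent.

\textbf{Step 3:} Suppose $f$ is given by \eqref{model} with $p>2$. Let $\psi=\eta\varphi\in H^s\cap L^p$, where the cut-off $\eta$ equals $1$ on $B_\rho'$. Put $A=(-\Delta)^{s/2}$ and $\xi=A\psi\in L^2$. By \eqref{rep} and the pseudolocality of $(-\Delta)^s$,
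\[
A\xi=-B'(\psi)+h\quad\text{in }B_\rho',\qquad B(\zeta)=\frac cp\big(\lambda_+(\zeta^+)^p+\lambda_-(\zeta^-)^p\big),
\]
with $c>0$ and $h$ smooth in $B'_\rho$.

Since $\sqrt B$ is convex, so is the $C^2$ function $\Psi(\xi,\zeta)=(1+\xi^2+2B(\zeta))^{1/2}$. Denote mollification by a subscript $\e$, and set $E=\Psi(\xi,\psi)$ and $E^\e=\Psi(\xi_\e,\psi_\e)$. The order of $A$ is $s<2$, so $A$ is a difference operator with positive kernel. Convexity therefore gives, as in \cite{CC},
\[
AE^\e\le\frac{\xi_\e A\xi_\e+B'(\psi_\e)A\psi_\e}{E^\e}=\frac{\xi_\e}{E^\e}\big(h_\e+B'(\psi_\e)-B'(\psi)_\e\big)\le|h_\e|+|B'(\psi_\e)-B'(\psi)_\e|
\]
on compact subsets of $B_\rho'$, for small $\e$. The last term tends to $0$ in $L^1$, because $\psi\in L^p$. Also $E-1\in L^2(\RR^n)$ and $E^\e-E\to0$ in $L^2(\RR^n)$.

Let $\Phi\ge0$ be the fundamental solution of $A$ multiplied by a cut-off supported in $B'_{\rho/4}$. Then $A\Phi=\delta_0-k$, with $k$ smooth and $|k|\le C(1+|x|)^{-n-s}$. Hence $E^\e=\Phi*AE^\e+k*E^\e$. Letting $\e\to0$, we find
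\[
E\le\Phi*|h|+|k|*E\le C\qquad\text{a.e. in }B_{\rho/2}' .
\]
So $\varphi$ is locally bounded.

\textbf{Step 4:} Suppose $p>p_*$ and let $\alpha=2s/(p-2)$. Then $\alpha<(n-2s)/2$ and $\alpha p<n$. The function $u=\K(|z|^{-\alpha-2s})$ is homogeneous of degree $-\alpha$, with trace $c|x|^{-\alpha}$, $c>0$. By Lemma \ref{int}, $\nabla u$ and $v$ are bounded on $S_1^+$. The two inequalities on $\alpha$ then give the integrability required of a weak solution, and the flux equals $c^{1-p}\varphi^{p-1}$.
\end{proof}

\section{Blow-up solutions for $p\ge2$}\label{S4}
Under (H.2), Theorem \ref{T-reg} gives $|g|\le L|\varphi|$ locally. The next proposition is a local counterpart of results in \cite{GR,P}. Its proof estimates the Riesz kernel minus its Taylor polynomial, an idea from \cite{JK,Sa} that was applied to fractional operators in \cite{Se}. For $s>1$ the estimate is elementary.

\begin{prop}\label{ucp}
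Let $u$ be a bounded solution with $|g|\le L|\varphi|$. If $\varphi$ vanishes to infinite order at $0$, then $\varphi=0$ near $0$.
\end{prop}
\begin{proof}
\textbf{Step 1:} Let $T_k$ be the operator on $L^2(S^{n-1})$ with kernel $C_k^{(n/2-s)}(\vartheta\cdot\vartheta')$, and let $\nu=n/2-1>0$. The connection formula \cite[18.18.16]{DLMF} reads
\[
C_k^{(n/2-s)}=\sum_{0\le j\le k/2}\frac{(n/2-s)_{k-j}}{(n/2)_{k-j}}\,\frac{(1-s)_j}{j!}\cdot\frac{\nu+k-2j}{\nu}\,C_{k-2j}^{(\nu)} .
\]
The function $\frac{\nu+m}{\nu}C_m^{(\nu)}(\vartheta\cdot\vartheta')$ is $|S^{n-1}|$ times the kernel of the orthogonal projection onto spherical harmonics of degree $m$. The first factor in the sum is $O((k+1)^{-s})$, and the second has modulus at most $1$. Hence $\|T_k\|\le C(k+1)^{-s}$, and $\sum_k\|T_k\|<\infty$.

\textbf{Step 2:} Let $\tau\in\NN+\frac12$, and set $M=\sup_{r\le\rho}r^{-\tau}\|\varphi(r\,\cdot)\|_{L^2(S^{n-1})}<\infty$. Write $g_t=(\chi_\rho g)(t\,\cdot)$, so that $\|g_t\|_{L^2(S^{n-1})}\le L\rho^{2s}Mt^{\tau-2s}$. By \eqref{geg}, at $x=r\vartheta$ the function $c_0^{-1}\K(\chi_\rho g)$ differs from the polynomial $\sum_{k<\tau}\int_{B'_\rho}G_{n-2s,k}(x,z)g(z)\,dz$ by
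\begin{equation}\label{rem}
\sum_{k\ge0}\int_0^r\frac{t^{k+n-1}}{r^{k+n-2s}}T_kg_t\,dt-\sum_{k<\tau}\int_0^r\frac{r^k}{t^{k+1-2s}}T_kg_t\,dt+\sum_{k>\tau}\int_r^\infty\frac{r^k}{t^{k+1-2s}}T_kg_t\,dt .
\end{equation}
The $L^2(S^{n-1})$ norm of \eqref{rem} is at most
\[
L\rho^{2s}Mr^\tau\sum_k\|T_k\|\Big(\frac1{k+n-2s+\tau}+\frac1{|k-\tau|}\Big)\le CL\rho^{2s}Mr^\tau ,
\]
with $C$ independent of $\tau$. Fix $\rho$ so that $c_0CL\rho^{2s}\le\frac12$.

Since $w_\rho$ is analytic, its Taylor remainder of order $\tau$ is at most $(C_1r)^\tau$ for $r\le\rho_1$, with $C_1,\rho_1$ independent of $\tau$. The two polynomials must cancel, because $\varphi$ vanishes to infinite order. Using the boundedness of $\varphi$ for $\rho_1\le r\le\rho$, we obtain $M\le\frac12M+C_2^\tau$. Letting $\tau\to\infty$ shows that $\varphi=0$ for $|x|<\min\{\rho,1/C_2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-bu}]
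Suppose that $u=O(|X|^\tau)$ for all $\tau$. By Proposition \ref{ucp}, $g=0$ near $0$. Then $u$ is analytic near $0$ by Lemma \ref{zero}, so $u\equiv0$, a contradiction. Hence Lemma \ref{low} applies with $q=1$, and $u$ has a leading polynomial of some degree $k$.

In particular $|g|\le C|z|^k$, and Lemma \ref{exp} gives $u=\Pi+O(|X|^{k+\theta})$. The functions $r^{-k-\theta}(u-\Pi)(rX)$ and their fluxes are bounded on $B^+_{2R}$. By Lemma \ref{int},
\[
\|(u-\Pi)(r\,\cdot)\|_{C^\theta(B_R^+)}\le Cr^{k+\theta},\qquad\|(v-\Delta_b\Pi)(r\,\cdot)\|_{C^{\theta-2}(B_R^+)\cap H^1(B_R^+;y^b)}\le Cr^{k+\theta-2}.
\]
Let $\mu\le k$ be the lowest degree that occurs in the pair $(\Pi,\Delta_b\Pi)$, and let $(\tilde u,\tilde v)$ be the part of degree $\mu$. Then $\Delta_b\tilde v=0$. Also $\Delta_b\tilde u=0$, since it is the part of $\Delta_b\Pi$ of degree $\mu-2$. As $k+\theta-2>\mu$, the stated convergence follows. It implies that $N_0^{0}(r)$ tends to the frequency of $(\tilde u,\tilde v)$, which is $\mu$.
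\end{proof}

\section{The sublinear case}\label{S5}
In this section we assume (H.3) and set $e(r)=\|\varphi(r\,\cdot)\|_{L^2(B_1')}$. Below the natural scale $r^\kappa$, the absorption term makes the trace much smaller than the solution.

\begin{lem}\label{super}
There is $\e>0$ such that, for $0<\delta\le1$ and $R=(1+\delta)r<1$,
\[
r^{-\kappa}e(r)\le C\delta^{-4}\big(R^{-\kappa}\|u\|_R\big)^{1+\e}.
\]
\end{lem}
\begin{proof}
The rescaling $r^{-\kappa}u(rX)$ preserves the constants in (H.3), so we may take $r=1$. Lemma \ref{cacc} gives $\|\varphi\|_{L^p(B_1')}\le C\delta^{-4}\|u\|_R^{2/p}$ and $\|u\|_{H^1(B_1^+;y^b)}\le C\delta^{-1}\|u\|_R$. The trace operator maps $H^1(B_1^+;y^b)$ into $L^q(B_1')$ with $q=2n/(n-1+b)>2$ \cite[Lemma 2.4]{DG}. Interpolating between $L^p$ and $L^q$ proves the claim, because $2/p>1$.
\end{proof}

We therefore represent $u$ through its trace. We use the second-order extension operator $\Delta_{b-2}$ (see \cite{CG,Y}) and its Poisson integral
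\[
\E\psi(X)=c\int_{\RR^n}\frac{y^{2s}\psi(z)}{|X-z|^{n+2s}}\,dz,\qquad\E1=1 .
\]
Direct computation shows that $\E\psi$ and $\K g$ are $\Delta_{b-2}$-harmonic in $\{y>0\}$, and that $\Delta_b^2=\Delta_{b+2}\Delta_{b-2}$.

\begin{lem}\label{pois}
Fix $\rho<1$. Near $0$ we have $u=\E(\chi_\rho\varphi)+y^{2s}A+w$, where $A$ and $w$ are even and analytic, $w(\cdot,0)=0$, $\Delta_b^2w=0$, and $\Delta_{b-2}(u-w)=0$.
\end{lem}
\begin{proof}
Let $w_\rho$ be as in \eqref{rep}, and set
\[
W=\sum_{k\ge0}\frac{y^{2k}(-\Delta_x)^kw_\rho(x,0)}{\prod_{j=1}^k2j(2j-2s)} .
\]
The series converges near $0$. It is the unique even analytic solution of $\Delta_{b-2}W=0$ with the same trace as $w_\rho$. Thus $w=w_\rho-W$ has the stated properties. Near $0$, the function $U=u-w-\E(\chi_\rho\varphi)$ is $\Delta_{b-2}$-harmonic and continuous up to $\{y=0\}$, where it vanishes.

For $c_1=n/(2s-2)>1$, the function $|x-x_1|^2+c_1y^2$ is $\Delta_{b-2}$-harmonic. The maximum principle gives $|U(x_1,y)|\le c_1d^{-2}y^2\sup_{B_d^+(x_1)}|U|$ for $y<d$. Combine this with interior gradient estimates on balls of radius $\frac12\min\{y,d\}$. We find that $\nabla_xU$ is again continuous with zero trace, and that $\sup_{B_r^+}|\nabla_xU|\le Cd^{-1}\sup_{B_{r+d}^+}|U|$. By iteration,
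\[
|D_x^\alpha U|\le C^{|\alpha|+1}|\alpha|!\,y^2\qquad\text{near }0 .
\]
Integrating the equation in $y$ gives $U=A_0(x)y^{2s}-I_{b-2}\Delta_xU$. Evaluating at a fixed small $y$ shows that $A_0$ is analytic. Since $I_{b-2}^ky^2\le C^ky^{2k+2}/(2k)!$, we may iterate this identity. The result is $U=\sum_k(-\Delta_x)^kA_0\,I_{b-2}^ky^{2s}=y^{2s}A$.
\end{proof}

\begin{lem}\label{dexp}
There are $C$ and $\rho_1\le\rho/2$, independent of $\tau$, with the following property. Let $\tau>2s$ and $d=\dist(\tau-2s,\ZZ)>0$, and suppose that $e(r)\le Er^\tau$ for $r\le\rho$. Then
\[
\|u-T\|_r\le\big(Cd^{-1}\tau^{n+5}E+C^\tau\big)r^\tau\qquad\text{for }r\le\rho_1 .
\]
Here $T$ is the sum of $y^{2s}$ times an even polynomial and a Taylor polynomial of $w$. All terms of $T$ have degree less than $\tau$.
\end{lem}
\begin{proof}
The terms $y^{2s}A$ and $w$ in Lemma \ref{pois} have Taylor remainders of size $(Cr)^\tau$. Let $\psi=\chi_\rho\varphi$, $\ell=n+2s$ and $R=(1+1/\tau)r$. From $\E\psi$ we subtract $cy^{2s}\sum_{k<\tau-2s}\int G_{\ell,k}(X,z)\psi(z)\,dz$.

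The operator $\psi\mapsto\E\psi(\cdot,y)$ is a contraction on $L^2(\RR^n)$, so $\|\E(\chi_R\psi)\|_r\le Ce(R)\le CEr^\tau$. By \eqref{geg}, what remains is bounded in $B_r^+$ by
\[
C\sum_{k\ge0}(k+1)^{\ell-1}r^{2s+k}\int_{D_k}|z|^{-\ell-k}|\psi|\,dz ,
\]
where $D_k=\{|z|<R\}$ for $k<\tau-2s$ and $D_k=\{|z|>R\}$ otherwise. We have $\int_{B_t'}|\psi|\le CEt^{n+\tau}$ for all $t>0$. Integration by parts in $t$ then bounds the $k$-th integral by $Cd^{-1}(k+1)ER^{\tau-2s-k}$. The sum is therefore at most
\[
Cd^{-1}ER^\tau\sum_k(k+1)^\ell(1+1/\tau)^{-k}\le Cd^{-1}\tau^{\ell+1}Er^\tau.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-sub}]
\textbf{Step 1:} Suppose that $\gamma=\infty$. Then $M(t)=\sup_{r\le\rho_1}r^{-\kappa-t}\|u\|_r$ is finite for all $t\ge1$. We use Lemma \ref{super} with $\delta=1/t$ for $r\le\rho_1/2$, and the boundedness of $\varphi$ for larger $r$. This gives
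\[
e(r)\le\big(Ct^4M(t)^{1+\e}+C^t\big)r^{\kappa+(1+\e)t}\qquad\text{for }r\le\rho .
\]
Fix $t_0>2+2/\e$. Let $t_{j+1}$ be the largest $t\le(1+\e)t_j$ with $\kappa+t-2s\in\ZZ+\frac12$. The sequence $t_j$ grows geometrically. Apply Lemma \ref{dexp} with $\tau=\kappa+t_{j+1}$. Since $\gamma=\infty$, we must have $T=0$, and so
\[
M(t_{j+1})\le Ct_j^{n+9}M(t_j)^{1+\e}+C^{t_j}.
\]
Put $a_j=\max\{t_j^{-1}\log M(t_j),\log C\}$, where we may assume $C>1$. Then
\[
a_{j+1}\le\Big(1+\frac1{t_{j+1}}\Big)a_j+C'\,\frac{\log t_j}{t_j}.
\]
Hence $a=\sup_ja_j$ is finite, and $\|u\|_r\le r^\kappa(e^ar)^{t_j}$ for all $j$ and $r\le\rho_1$. So $u$ vanishes near $0$, and therefore $u\equiv0$. This proves that $\gamma<\infty$.

\textbf{Step 2:} If $\gamma<\kappa$, Lemma \ref{low} with $q=p-1$ proves $(i)$. Let $\gamma>\kappa$. Choose $\gamma'<\gamma$ and $\tau\notin2s+\ZZ$ with $\gamma<\tau<\kappa+(1+\e)(\gamma'-\kappa)$. Lemma \ref{super} gives $e(r)=O(r^\tau)$, and Lemma \ref{dexp} gives $\|u-T\|_r=O(r^\tau)$. By the definition of $\gamma$, the function $T$ is non-zero and its lowest homogeneous part $P$ has degree $\gamma$. Since $w$ is even with zero trace, this proves $(ii)$.

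\textbf{Step 3:} Let $p>1$, and suppose that $\varphi$ vanishes to infinite order at $0$. Then so does $g$. Near $0$, the function $U=u-w$ is a solution with the same trace and flux as $u$. Lemmas \ref{exp} and \ref{dexp} expand $U$ to every order in two ways: in even polynomials, and in even polynomials times $y^{2s}$. Since $2s$ is not an even integer, both expansions vanish. By Step 1, $U\equiv0$. Hence $0$ lies in the interior $O$ of $\{\varphi=0\}$.

Finally, let $x_0\in\overline O\cap B_1'$, and form $U=u-w$ in a half-ball centered at $x_0$. Near a point of $O$, the function $U$ has flux $0$, so it is even and analytic. It is also $\Delta_{b-2}$-harmonic with zero trace, and therefore vanishes there. Thus $U\equiv0$ in the half-ball, and $x_0\in O$. We conclude that $O=B_1'$.
\end{proof}

\section{Oscillating blow-up solutions}\label{S6}
We obtain the example by a Hopf bifurcation \cite{CR} in the variable $\log|x|$, starting from a homogeneous solution. The parameter is $\kappa$, and $p=2-2s/\kappa$.

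\begin{proof}[Proof of Theorem \ref{T-ex}]
\textbf{Step 1:} Let $\kappa>2s$, $\kappa\notin2\ZZ$, and $\ell=n-2s$. For radial $g$ with $|g|\le C|z|^{\kappa-2s}$, define
\[
\K_\kappa g(X)=c_0\int_{\RR^n}\Big(\frac{|X-z|^{-\ell}+|X+z|^{-\ell}}2-\sum_{k<\kappa,\ k\text{ even}}G_{\ell,k}(X,z)\Big)g(z)\,dz .
\]
As in Lemma \ref{exp}, the integral converges and is $O(|X|^\kappa)$. In each $B_R^+$ it differs from $\K(\chi_Rg)$ by a solution with flux $0$, so it is a solution with flux $g$.

Take $g=|z|^{\beta-2s}$ with $\operatorname{Re}\beta=\kappa$. Formula \eqref{rem} shows that the trace of $\K_\kappa g$ is
\[
c_0|x|^\beta\sum_{k\text{ even}}(T_k1)\Big(\frac1{k+\ell+\beta}+\frac1{k-\beta}\Big).
\]
The series is meromorphic in $\beta$. For $-\ell<\operatorname{Re}\beta<0$, the same expression is the trace of $\K g$. There the classical formula for the Riesz potential of a power (see \cite[Chapter V]{St}) identifies it with $c|x|^\beta/\Theta(\beta)$, where $c>0$ and
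\[
\Theta(\beta)=2^{2s}\frac{\Gamma(\frac{n+\beta}2)\,\Gamma(s-\frac\beta2)}{\Gamma(\frac{n+\beta}2-s)\,\Gamma(-\frac\beta2)} .
\]
By analytic continuation, the trace of $\K_\kappa g$ is $c|x|^\beta/\Theta(\beta)$. The reflection and Stirling formulas give, for large $\beta$ with $|\arg\beta|\le3\pi/4$,
\begin{equation}\label{stir}
\Theta(\beta)=\beta^{2s}J(\beta)\big(1+O(|\beta|^{-1})\big),\qquad J(\beta)=\frac{\sin(\pi\beta/2)}{\sin(\pi\beta/2-\pi s)} .
\end{equation}

\textbf{Step 2:} Let $\mathcal W$ be the Banach algebra of real $2\pi$-periodic functions with summable Fourier coefficients. For $\omega>0$, let $\mathcal M$ be the Fourier multiplier on $\mathcal W$ with symbol $m_k=\Theta(\kappa)/\Theta(\kappa+ik\omega)$. Suppose that $\Theta(\kappa)<0$, and that a small $V\in\mathcal W$ solves
\begin{equation}\label{hopf}
1+V=\mathcal M\big[(1+V)^{p-1}\big].
\end{equation}
Define $W_0>0$ by $W_0^{2-p}=-c/\Theta(\kappa)$, and set $\varphi=W_0|x|^\kappa(1+V(\omega\log|x|))$. We have $\kappa(p-1)=\kappa-2s$. So, by Step 1, $u=\K_\kappa(-\varphi^{p-1})$ has trace $\varphi$. By Lemma \ref{int}, $u$ is a weak solution. It satisfies $u(\Lambda X)=\Lambda^\kappa u(X)$ with $\Lambda=e^{2\pi/\omega}$. It remains to find a non-constant $V$.

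\textbf{Step 3:} We locate a bifurcation point. Write $\kappa=2j+t$ and $\omega=2j\nu$, with $j\in\NN$ large and $\nu>0$. The function $J$ is $2$-periodic, and $J(\beta)\to e^{-i\pi s}$ as $\operatorname{Im}\beta\to+\infty$. Hence \eqref{stir} gives
\[
(p-1)m_k=(1+o(1))\,J(t)\,(k\nu-i)^{-2s}\qquad\text{as }j\to\infty .
\]
This holds uniformly in $k\ge1$, and locally uniformly in $(t,\nu)$ away from the poles of $J$. It also holds for nearby complex $(t,\nu)$, so for $k=1$ the convergence is $C^1$.

Let $\nu_0=\cot(\pi/2s)$, which is positive because $s>1$. Then $(\nu_0-i)^{2s}=-(1+\nu_0^2)^s$. On the real line, $J(t)=\cos\pi s+\sin\pi s\,\cot(\pi t/2-\pi s)$ takes every real value, with non-zero derivative. Choose $t_0$ with $J(t_0)=-(1+\nu_0^2)^s$. At $(t_0,\nu_0)$, the map $(t,\nu)\mapsto J(t)(\nu-i)^{-2s}$ equals $1$. Its partial derivatives there are
\[
J'(t_0)/J(t_0)\in\RR\setminus\{0\}\qquad\text{and}\qquad-2s/(\nu_0-i)\notin\RR ,
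\]
so it is a local diffeomorphism into $\mathbb C$. Moreover, $|k\nu_0-i|\ge|2\nu_0-i|>|\nu_0-i|$ for $k\ge2$.

Consequently, for each large $j$ there is a point $(\kappa_j,\omega_j)$, with $(t,\nu)$ close to $(t_0,\nu_0)$, at which the following hold:
\begin{itemize}
\item $\Theta(\kappa)<0$ and $\kappa\notin2\ZZ$;
\item $(p-1)m_1=1$, and $(\kappa,\omega)\mapsto(p-1)m_1$ is a local diffeomorphism;
\item $\sup_{k\ne\pm1}|(p-1)m_k|<1$.
\end{itemize}

\textbf{Step 4:} Fix such a $j$. By \eqref{stir}, the $m_k$ are holomorphic and uniformly bounded for complex $(\kappa,\omega)$ near $(\kappa_j,\omega_j)$. So $\mathcal M$ depends smoothly on $(\kappa,\omega)$. Put $V=\delta(\cos+V_1)$, where $V_1\in\mathcal W$ has no first harmonics. Since $\mathcal M1=1$, the map
\[
(\delta,\kappa,\omega,V_1)\mapsto\delta^{-1}\big(1+V-\mathcal M[(1+V)^{p-1}]\big)
\]
is smooth, and it equals $(I-(p-1)\mathcal M)(\cos+V_1)$ at $\delta=0$. By Step 3 it vanishes at $(0,\kappa_j,\omega_j,0)$, and its derivative in $(\kappa,\omega,V_1)$ at that point is an isomorphism onto $\mathcal W$. The implicit function theorem gives non-constant solutions of \eqref{hopf} for small $\delta\ne0$. As $j\to\infty$, we have $p\to2$.

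Every rescaling $r^{-\kappa}u(rX)$ is a blow-up limit of $u$, along the radii $r\Lambda^{-i}$. The traces $|x|^\kappa W(\log|x|+\log r)$ are not homogeneous, and they are not all proportional.
\end{proof}

\section{The free boundary: size and structure}\label{S7}
In this section we assume (H.2) and set $m(x,r)=\sup_{B_r'(x)}|\varphi|$. We first show that $\varphi$ is close to a polynomial at every point and every small scale.

\begin{lem}\label{approx}
Suppose that $\varphi$ does not vanish to infinite order at $0$. Then there are $K\in\NN$ and $r_1,c,C>0$ with the following property. For $|x|<r_1$ and $r\le r_1$, we have $m(x,r)\ge cr^{K+1/2}$, and there is a polynomial $P_{x,r}$ of degree at most $K$ such that
\begin{equation}\label{ap}
|\varphi(x+z)-P_{x,r}(z)|\le Cr^{1/2}m(x,r)\qquad\text{for }|z|\le r .
\end{equation}
\end{lem}
\begin{proof}
Choose $K$ with $\limsup_{r\to0}r^{-K}m(0,r)=\infty$, and fix a small $\rho$. For $|x|<\rho$ and $r\le\rho$, put
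\[
M(x,r)=\max_{r\le t\le4\rho}(r/t)^{K+1/2}m(x,t).
\]
Since $m(x,4\rho)\ge m(0,\rho)>0$, we have $M(x,r)\ge cr^{K+1/2}$.

Use \eqref{rep} with radius $6\rho$. Split $g$ into its parts on $B_{2r}'(x)$, on the dyadic annuli around $x$ up to radius comparable to $\rho$, and on the rest. Taylor expand $w_{6\rho}$ and the potentials of all parts but the first. Since $|g|\le L|\varphi|$, this gives a polynomial of degree at most $K$ whose distance from $\varphi$ on $B_r'(x)$ is at most
\begin{equation}\label{apM}
C\sum_{2r\le t=2^ir\le4\rho}t^{2s}(r/t)^{K+1}m(x,t)+Cr^{K+1}\le Cr^{1/2}M(x,r).
\end{equation}
It remains to show that $M(x,r)\le Cm(x,r)$ for small $|x|$ and $r$.

Let $t$ attain the maximum in $M(x,r)$, so that $M(x,t)=m(x,t)$. Polynomials of degree at most $K$ satisfy $\sup_{B'_{\sigma t}}|P|\ge c\sigma^K\sup_{B'_t}|P|$. If $t\le\rho$, then \eqref{apM} at radius $t$ gives $m(x,\sigma t)\ge(c\sigma^K-Ct^{1/2})m(x,t)$. So we can fix $\sigma\in(0,1)$ and $t_0\le\rho$ such that
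\[
m(x,\sigma t)>\sigma^{K+1/2}m(x,t)\qquad\text{if }t\le t_0 .
\]
Choose $r_1<t_0/2$ with $(2r_1)^{-K-1/2}m(0,r_1)>t_0^{-K-1/2}m(0,5\rho)$. For $|x|<r_1$ and $r\le r_1$, the radius $2r_1$ then beats every radius larger than $t_0$, so $t\le t_0$. The maximality of $t$ now forces $\sigma t<r$. Hence $m(x,r)\ge m(x,\sigma t)\ge\sigma^{K+1/2}M(x,r)$.
\end{proof}

By Lemma \ref{approx} and Proposition \ref{ucp}, the points of finite order and the points of infinite order both form open sets. So if $\varphi\not\equiv0$, every point has finite order. In particular $Z=\{\varphi=0\}$ has empty interior, and $F(u)=Z$.

\begin{proof}[Proof of Theorem \ref{T-fb}$(i)$]
We work in the ball given by Lemma \ref{approx} and use only \eqref{ap}. Let $P^j_{x,r}$ be the homogeneous parts of $P_{x,r}$, and let $\|\cdot\|$ be the supremum norm on $B_1'$. Set $a_j(x,r)=r^j\|P^j_{x,r}\|$ and $a=\sum_ja_j$. For small $r$, the quantities $a$ and $m$ are comparable, and
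\begin{equation}\label{drift}
r^j\|P^j_{x,r}-P^j_{x,r/2}\|\le Cr^{1/2}a(x,r).
\end{equation}
We prove the following statement by induction on $k\le K$.

\smallskip\noindent
$(C_k)$ \emph{For every $\Lambda\ge1$ there are $\sigma\in(0,\frac18)$ and $r_*,C>0$ such that the following holds. If $r\le r_*$, $B_r'(x)\subset B'_{r_1}$, and $a(x,r)\le\Lambda a_j(x,r)$ for some $j\le k$, then $Z\cap B'_{\sigma r}(x)$ can be covered by $C(r/\delta)^{n-1}$ balls of radius $\delta$, for all $\delta\le r$.}
\smallskip

The hypothesis of $(C_K)$ always holds with $\Lambda=K+1$, so $(C_K)$ proves the theorem. For $k=0$, the ball $B'_{\sigma r}(x)$ contains no zeros if $\sigma$ and $r_*$ are small. Now let $k\ge1$. We may assume that $j=k$, and multiply $\varphi$ by a constant so that $Q=P^k_{x,r}$ has $\|Q\|=1$. Let $\e>0$ be a small constant depending only on $n$ and $K$, to be fixed in Step 3, and put $\rho=4\sigma r$.

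\textbf{Step 1:} For $x'\in B'_{\rho}(x)$, set
\[
D(t)=\|P^k_{x',t}-Q\|+t^{-k}\sum_{j>k}a_j(x',t).
\]
Re-expanding $P_{x,r}$ at $x'$ and using \eqref{ap}, we get $D(\rho)\le C\Lambda(\sigma+\sigma^{-k}r^{1/2})$. This is at most $\e/2$ if $\sigma$, and then $r_*$, are small.

Let $t(x')$ be the largest radius $t=2^{-i}\rho$ with $\sum_{j<k}a_j(x',t)>\e t^k$, and let $t(x')=0$ if there is none. For dyadic $t>t(x')$ with $D(t)\le\e$, we have $a(x',t)\le3t^k$. Then \eqref{drift} gives $D(t/2)\le D(t)+Ct^{1/2}$. Summing, and decreasing $r_*$, we get $D(t)\le\e$ for all dyadic $t\in[t(x'),\rho]$. Therefore
\begin{equation}\label{pinch}
|\varphi(x'+z)-Q(z)|\le C(n,K)\,\e\,t^k\qquad\text{for }|z|\le t,\quad t(x')<t\le\rho .
\end{equation}
If $t(x')>0$, then $(x',t(x'))$ satisfies the hypothesis of $(C_{k-1})$ with $\Lambda'=3K/\e$. Let $\sigma'$ be the corresponding constant.

\textbf{Step 2:} We may assume that $\delta\le\rho$. By Vitali's lemma there are points $x_i\in Z\cap B'_{\rho/4}(x)$, with $t_i=\max\{t(x_i),\delta\}$, such that the balls $B'_{\sigma't_i}(x_i)$ cover $Z\cap B'_{\rho/4}(x)$ and
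\begin{equation}\label{sep}
|x_i-x_l|\ge\tfrac15\sigma'\max\{t_i,t_l\}\qquad\text{for }i\ne l .
\end{equation}
Each set $Z\cap B'_{\sigma't_i}(x_i)$ can be covered by $C(t_i/\delta)^{n-1}$ balls of radius $\delta$. This is trivial if $t_i=\delta$, and follows from $(C_{k-1})$ otherwise. It remains to show that $\sum_it_i^{n-1}\le C\rho^{n-1}$.

\textbf{Step 3:} There is $c_1=c_1(n,K)>0$ such that one of the following holds:
\begin{itemize}
\item[(a)] for some unit vector $e$, $|Q(\xi)|\ge c_1|\xi|^k$ whenever $|e\cdot\xi|\ge|\xi|/2$;
\item[(b)] for some $2$-plane $V$, $\|\partial_\xi Q\|\ge c_1|\xi|$ whenever $|\pi_V\xi|\ge|\xi|/2$.
\end{itemize}
Here $\pi_V$ is the orthogonal projection onto $V$. Indeed, if $Q=\pm(e\cdot z)^k$, then (a) holds. Otherwise $\{\xi:\partial_\xi Q=0\}$ has codimension at least $2$, and (b) holds for any $V$ orthogonal to it. Both conditions are stable under perturbation of $Q$, so compactness gives a uniform $c_1$. We take $\e$ much smaller than $c_1$.

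Assume (a), and let $\xi=x_l-x_i$ satisfy $|\xi|>\min\{t_i,t_l\}$. Both points are zeros of $\varphi$, so \eqref{pinch} gives $|Q(\xi)|\le C\e|\xi|^k$. Hence $|\pi_{e^\perp}\xi|\ge|\xi|/2$. By \eqref{sep}, the balls in $e^\perp$ with centers $\pi_{e^\perp}x_i$, $\pi_{e^\perp}x_l$ and radii $\sigma't_i/20$, $\sigma't_l/20$ are disjoint. For fixed $i$, any index $l\neq i$ with $|x_l-x_i|\le\min\{t_i,t_l\}$ has $t_l\ge\sigma't_i/5$, so \eqref{sep} bounds the number of such indices. The projected balls thus have bounded overlap, and $\sum_it_i^{n-1}\le C\rho^{n-1}$.

Assume (b). Fix a dyadic $t\le\rho$, and consider the indices with $t/2<t_i\le t$. If two of them satisfy $|\xi|=|x_l-x_i|>t$, we apply \eqref{pinch} at both points. This gives $|Q(z+\xi)-Q(z)|\le C\e|\xi|^k$ for $|z|\le|\xi|$. The part of degree $k-1$ yields $\|\partial_\xi Q\|\le C\e|\xi|$, and so $|\pi_{V^\perp}\xi|>t/2$. By \eqref{sep}, each ball of radius $t$ contains boundedly many of these points. Their number is therefore at most $C(\rho/t)^{n-2}$. Multiplying by $t^{n-1}$ and summing over $t$ completes the induction.
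\end{proof}

\begin{proof}[Proof of Theorem \ref{T-fb}$(ii)$]
Let $x_0\in Z$, and suppose that $|\varphi(x_0+z)|\le C|z|^j$ for some $j\in\NN_0$. Lemma \ref{exp} gives a polynomial $\Pi_{x_0}$ of degree less than $j+\theta$ with
\begin{equation}\label{whit}
|\varphi(x_0+z)-\Pi_{x_0}(z)|\le C|z|^{j+\theta}.
\end{equation}
Either $\Pi_{x_0}$ has a non-zero part of degree $j$, or the hypothesis holds with $j+1$ in place of $j$. Start from $j=0$. Since $x_0$ has finite order, the process stops at some $j=k\ge1$, and this gives the polynomial $Q$. The constants at each step are locally uniform in $x_0$. So \eqref{whit} holds with $j=k$, locally uniformly on the set $Z_k$ of zeros of order $k$.

Compare \eqref{whit} at two points $x_0,x_1\in Z_k$ on a ball of radius $|x_0-x_1|$. We find that the polynomials $\Pi_{x_0}$ satisfy Whitney's compatibility conditions of order $k+\theta$. These conditions persist on the closure of $Z_k$. By Whitney's theorem \cite[Chapter VI, Theorem 4]{St}, there is locally a function $\Psi\in C^{k+\theta}$ with Taylor polynomial $\Pi_{x_0}$ at each $x_0\in Z_k$. The map $D^{k-1}\Psi$ is of class $C^{1+\theta}$ and vanishes on $Z_k$. Its differential at $x_0$ has kernel $\{\xi:\partial_\xi Q=0\}$, and hence has rank $n-d$. We conclude by applying the implicit function theorem to $n-d$ of its components.
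\end{proof}

\begin{rmk}
Two questions remain open for $p<2$. First, we do not know whether the free boundary has dimension at most $n-1$. Theorem \ref{T-ex} shows that the usual dimension reduction, which needs homogeneous blow-ups, is not available at points of order $\kappa$. Second, our examples have exponents close to $2$, and we do not know whether blow-ups can fail to be unique when $p=1$.
\end{rmk}

\end{document}
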